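\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\bi}{{\bf i}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bp}{{\bf p}}
\newcommand{\vep}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Typical self-affine measures]
{Typical self-affine measures: $L^q$-spectra, densities and pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer the question of Falconer whether his pressure formula for the
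$L^q$-spectrum of typical self-affine measures extends beyond $q=2$. In every
dimension, the formula holds for all $q>1$ and almost all translations if the
linear parts are dominated, conformal or commuting. In general it is false: for
every $q>2$, there are linear parts for which it fails at all translations. For
arbitrary linear parts of norm less than $1/2$, we obtain the sharp threshold for
the existence of a density in $L^q$. For dominated systems, we also determine the
spectrum for $0<q<1$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Pressure functions have governed the dimension theory of self-affine sets since
the work of Falconer \cite{Fa1}. Together with a refinement by Solomyak
\cite{So}, it shows that if the linear parts have norms less than $1/2$, the
dimension of the attractor is given by the zero of the pressure for almost all
translations. This principle has proved to be very robust. Jordan, Pollicott and
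Simon \cite{JPS} established it for ergodic measures. E.~J\"arvenp\"a\"a,
M.~J\"arvenp\"a\"a, M.~Wu and W.~Wu \cite{JJWW} verified it for the random affine
code tree fractals of \cite{JJKKSS}, removing all the extra hypotheses on the
linear parts that had been needed before. For explicit systems under
irreducibility and separation assumptions, see \cite{BHR} and the recent work
\cite{LPZ}.

These results describe a measure near its typical points. We are concerned with
the $L^q$-spectrum $\tau(q)$, which also registers the rare balls that are
unusually heavy or light. In 1999, Falconer \cite{Fa2} proved that a self-affine
measure on $\R^d$, with linear parts as above, satisfies
\begin{equation}\label{formula}
\tau(q)=(q-1)\min\{s_q,d\}\qquad\text{for }1<q\le2
\end{equation}
for almost all translations, where $s_q$ is the zero of a pressure function. He
asked what happens for other values of $q$. Barral and Feng \cite{BF1} obtained
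partial extensions under additional assumptions. Falconer \cite{Fa3} reached all
$q>1$ in a different model, where an independent random translation is added at
every vertex of the tree. On the line, the formula for $q>2$ follows from the
theorem of Shmerkin \cite{Sh}, which rests on an inverse theorem from additive
combinatorics. This also settles planar carpets with separated rectangles, whose
spectra are determined by those of their projections \cite{Fr}. Corso and
Shmerkin \cite{CS} treated homogeneous self-similar measures on $\R^d$ under a
condition on their projections. For self-similar measures and $0<q<1$, see
\cite{BF2}. As far as we know, the question has remained open even for general
positive $2\times2$ matrices.

We show that, unlike in the case of the dimension, the answer depends on the
linear parts. Our main theorem (Theorem~\ref{main}) states that \eqref{formula}
holds for all $q>1$ and all weights, outside one null set of translations,
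whenever the linear parts admit a H\"older continuous invariant splitting into
asymptotically conformal bundles. This covers, in every dimension, dominated
tuples, similarities and commuting matrices, and no separation is assumed. For
dominated tuples, the theorem also gives the spectrum for $0<q<1$. Some hypothesis
is necessary: for every $q>2$, we construct a strongly irreducible planar tuple
for which \eqref{formula} fails at \emph{every} translation
(Theorem~\ref{example}). In the range $s_q>d$, however, no hypothesis is needed,
and the measure typically has a density in $L^q$ (Theorem~\ref{density}).

The bound $q\le2$ arises because transversality controls only pairs of points. We
use nothing beyond pairs, and no additive combinatorics. We write the logarithm
of a moment sum as an entropy maximum on the symbolic tree, and cut every branch
into time intervals according to which axes of the cylinder still exceed the given
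scale. Averaging over these intervals yields invariant measures, in the spirit of
Furstenberg \cite{Fu}, Hochman and Shmerkin \cite{HS} and Wu \cite{W}. These
measures depend on the translations in an uncontrolled way, so we need an entropy
estimate which is valid for all ergodic measures at once
(Proposition~\ref{fibre}). That transversality can give such simultaneous
statements was discovered by B\'ar\'any, Simon and \'Spiewak \cite{BSS}; see
\cite{BM} for self-affine systems. The fibre entropies that we estimate are of the
kind appearing in the Ledrappier--Young formula of Feng \cite{Fe}.

Section~\ref{notation} contains the notation and two known lemmas. The results
are stated and proved in Section~\ref{results}.

\section{Notation and preliminaries}\label{notation}

Let $I=\{1,\dots,M\}$ with $M\ge2$. Throughout, $T_1,\dots,T_M$ are non-singular
linear maps on $\R^d$ with
\begin{equation}\label{half}
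\|T_i\|<1/2\quad\text{for all }i\in I.
\end{equation}
For $\ba=(a_1,\dots,a_M)\in\R^{dM}$, set $f_i=T_i+a_i$. Let
$\bp=(p_1,\dots,p_M)$ be a probability vector with positive entries. For a word
$w=w_1\cdots w_n$, we write $f_w=f_{w_1}\circ\dots\circ f_{w_n}$, and define $T_w$
and $p_w$ similarly. Let $\Xi$ be the left shift on $\Sigma=I^\Z$. For
$\bi=(i_k)_{k\in\Z}\in\Sigma$, put $\bi_n=i_0\cdots i_{n-1}$,
$\bi^-=(i_k)_{k<0}$ and
\[
\Pi(\bi)=\sum_{k=0}^\infty T_{\bi_k}a_{i_k}.
\]
The attractor is $A=\Pi(\Sigma)$, and the \emph{self-affine measure} $\mu$ is the
image of $\bp^\Z$ under $\Pi$. The dependence on $\ba$ is suppressed. Let
$\mathcal D_n$ be the grid of half-open cubes of side $e^{-n}$. For $q>0$, the
\emph{$L^q$-spectrum} of $\mu$ is
\[
\tau(q)=\lim_{n\to\infty}-\frac1n\log S(n,q),\quad\text{where }
S(n,q)=\sum_{Q\in\mathcal D_n}\mu(Q)^q,
\]
if the limit exists. The corresponding upper limit is denoted by
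$\overline\tau(q)$.

Let $\sigma_1(T)\ge\dots\ge\sigma_d(T)$ be the singular values of $T$. Set
$\Phi^s(T)=\sigma_1(T)\cdots\sigma_k(T)\sigma_{k+1}(T)^{s-k}$ if
$k=\lfloor s\rfloor<d$, and $\Phi^s(T)=|\det T|^{s/d}$ if $s\ge d$. Since
$\Phi^s$ is submultiplicative, the \emph{pressure}
\[
P(s,q)=\lim_{n\to\infty}\frac1n\log\sum_{w\in I^n}p_w^q\,\Phi^s(T_w)^{1-q}
\]
exists for $q>1$. It is continuous and strictly increasing in $s$, and has a
unique zero $s_q>0$. The following two lemmas come from \cite{Fa2} and
\cite{Fa1,So}, respectively. We include their short proofs.

\begin{lemma}\label{easy}
For all $\ba$ and $q>1$, we have $\overline\tau(q)\le(q-1)\min\{s_q,d\}$.
\end{lemma}

\begin{proof}
H\"older's inequality gives $\overline\tau(q)\le(q-1)d$. Let $s_q<s<d$. The numbers
$b_w=p_w^q\Phi^s(T_w)^{1-q}$ are supermultiplicative, and $\sum_{u\in I^m}b_u>1$
for some $m$. Let $\mathcal W$ be the set of minimal words $w$ over the alphabet
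$I^m$ with $\sigma_{\lfloor s\rfloor+1}(T_w)\le e^{-n}$. Since
$\sum_{u\in I^m}b_{wu}\ge b_w$ for all $w$, we have $\sum_{w\in\mathcal W}b_w\ge1$.
For $w\in\mathcal W$, the set $f_w(A)$ meets at most $C\Phi^s(T_w)e^{sn}$ cubes of
$\mathcal D_n$. Hence,
\[
S(n,q)\ge\sum_{w\in\mathcal W}p_w^q\sum_{Q\in\mathcal D_n}\mu(f_w^{-1}Q)^q
\ge C^{1-q}e^{-(q-1)sn}.\qedhere
\]
\end{proof}

\begin{lemma}\label{trans}
Suppose that $i_0\ne i_0'$, and let $\Lambda$ be the linear map
$\ba\mapsto\Pi(\bi)-\Pi(\bi')$. Then $|\Lambda^*\xi|\ge c|\xi|$ for all
$\xi\in\R^d$, and
\[
\mathcal L^{dM}\{\ba\in B(0,R)\mid\Lambda\ba\in E\}\le C_R\,\mathcal L^d(E)
\]
for all Borel sets $E\subset\R^d$. The positive constants $c$ and $C_R$ do not
depend on $\bi$ and $\bi'$.
\end{lemma}

\begin{proof}
Let $t=\max_i\|T_i\|$. We have $\Lambda\ba=a_{i_0}-a_{i_0'}+\sum_kE_ka_k$ with
$\sum_k\|E_k\|\le2t/(1-t)$. So $\|E_k\|\le t/(1-t)<1$ for some
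$k\in\{i_0,i_0'\}$, and the coefficient of $a_k$ in $\Lambda\ba$ has a uniformly
bounded inverse. Both claims follow, the second one by Fubini's theorem.
\end{proof}

An \emph{invariant splitting} is a decomposition
$\R^d=E^1(\bi)\oplus\dots\oplus E^\ell(\bi)$ into subspaces of constant dimensions
$m_1,\dots,m_\ell\ge1$ which depend H\"older continuously on $\bi\in\Sigma$ and
satisfy $T_{i_0}E^j(\Xi\bi)=E^j(\bi)$. Every tuple has the trivial splitting with
$\ell=1$. By compactness, the projections onto the summands are uniformly bounded.
Set
\[
\psi_j(\bi)=-\frac1{m_j}\log\bigl|\det\bigl(T_{i_0}|_{E^j(\Xi\bi)}\bigr)\bigr|,
\qquad\psi_j^t=\sum_{k=0}^{t-1}\psi_j\circ\Xi^k,\qquad
\lambda_j(\nu)=\int\psi_j\,d\nu .
\]
Note that $\psi_j\ge\log2$. By H\"older continuity,
$\psi_j^t(\bi)=\psi_j^t(\bi')+O(1)$ whenever $\bi_t=\bi'_t$.

\begin{definition}\label{split}
The tuple $(T_i)_{i\in I}$ is \emph{split} if it has an invariant splitting such
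that
\begin{equation}\label{conformal}
|T_{\bi_t}v|=e^{-\psi_j^t(\bi)+o(t)}|v|\quad\text{for }v\in E^j(\Xi^t\bi),
\end{equation}
uniformly in $\bi$, $j$ and $v$. It is \emph{ordered} if, in addition,
$\lambda_1(\nu)\le\dots\le\lambda_\ell(\nu)$ for all $\Xi$-invariant probability
measures $\nu$.
\end{definition}

For a split tuple, the singular values of $T_{\bi_t}$ are
$e^{-\psi_j^t(\bi)+o(t)}$ with multiplicities $m_j$.

\begin{remark}\label{classes}
(a) A tuple is \emph{dominated} if $\sigma_{k+1}(T_w)/\sigma_k(T_w)$ decays
uniformly exponentially in the length of $w$ for every $k<d$. This is an open
condition, satisfied by positive $2\times2$ matrices and by strictly totally
positive matrices of any size. By \cite{BG}, such a tuple has a dominated
splitting into lines, and dominated splittings of H\"older cocycles are H\"older
continuous. Thus dominated tuples are ordered.

(b) Tuples of similarities are ordered, with $\ell=1$.

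(c) Commuting tuples, in particular all diagonal ones, are split by their real
joint generalised eigenspaces. They are ordered if $T_1=\dots=T_M$.

(d) Direct sums of split tuples are split.
\end{remark}

Given an invariant splitting and $J\subset\{1,\dots,\ell\}$, define
\[
V_J(\bi)=\bigoplus_{j\notin J}E^j(\bi),\qquad Z_J(\bi)=\Pi(\bi)+V_J(\bi),\qquad
\lambda_J=\sum_{j\in J}m_j\lambda_j .
\]
Then $Z_J$ is a continuous map into the compact metric space of affine subspaces
that have the appropriate dimension and meet $A$. Moreover,
$Z_J(\bi)=f_{i_0}Z_J(\Xi\bi)$. For an invariant probability measure $\nu$, we
consider the entropy, the \emph{fibre entropy} and the cross entropy
\[
h(\nu)=H_\nu(i_0\mid\bi^-),\quad F_J(\nu)=H_\nu(i_0\mid\bi^-,Z_J(\bi)),\quad
\kappa(\nu)=-\int\log p_{i_0}\,d\nu .
\]
We extend them to finite invariant measures by homogeneity. Since $\bi^-$ almost
surely determines the ergodic component of $\bi$, each of these quantities is the
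integral of its values over the ergodic components.

We use the following standard facts. The entropy is affine and upper
semicontinuous. Every invariant probability measure $\nu$ satisfies
$h(\nu)+\int g(i_0)\,d\nu\le\log\sum_ie^{g(i)}$ for all $g\colon I\to\R$, and so
$h\le\kappa$. It is also a weak limit of ergodic measures whose entropies tend to
$h(\nu)$ \cite{EKW}. Finally, if a function on a product of two compact convex sets
is affine and upper semicontinuous in the first variable, and affine and continuous
in the second one, then its $\max\min$ equals its $\min\max$ \cite{Si}.

\section{Results}\label{results}

We begin with the estimate for fibre entropies. Its point is that the exceptional
set of translations does not depend on the measure. Condition \eqref{conformal} is
not needed here.

\begin{proposition}\label{fibre}
Fix an invariant splitting. For $\mathcal L^{dM}$-almost all $\ba$, we have
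\begin{equation}\label{key}
F_J(\nu)\le\max\{0,h(\nu)-\lambda_J(\nu)\}
\end{equation}
for all $J\subset\{1,\dots,\ell\}$ and all ergodic probability measures $\nu$.
\end{proposition}

\begin{proof}
Since $F_\emptyset=h$, we may fix $J\ne\emptyset$. We may also restrict to
$\ba\in B(0,R)$, so that $A\subset B(0,2R)$. Let $m=\sum_{j\in J}m_j$ and
$\underline\sigma=\min_i\sigma_d(T_i)$.

Enumerate as $\fm_1,\fm_2,\dots$ the Markov measures on $I^\N$, of all finite orders,
with uniform initial distribution and positive rational transition probabilities.
Set $\fm=\sum_k2^{-k}\fm_k$, and write $\fm(u)$ for the mass of the cylinder given
by a word $u$. Approximating the transition probabilities of an ergodic measure
$\nu$ and applying Birkhoff's theorem, we obtain
\begin{equation}\label{universal}
\limsup_{L\to\infty}-\frac1L\log\fm(\bi_L)\le h(\nu)\quad
\text{for }\nu\text{-almost all }\bi .
\end{equation}

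Choose $K\in\N$ so large that if two sequences agree at the positions
$-KL,\dots,KL-1$, then both their images under $\Pi$ and their images under $V_J$
are at distance $o(\underline\sigma^{dL})$ as $L\to\infty$. For all words
$v=v_{-KL}\cdots v_{KL-1}$ and $u=u_0\cdots u_{L-1}$, fix sequences $\hat v$ and
$\hat u$ in the corresponding cylinders $[v]$ and $[u]$ of $\Sigma$. Let $P_v$ be
the orthogonal projection onto $V_J(\hat v)^\perp$, and consider the
$m$-dimensional ellipsoid
\[
G(v,u)=P_vT_uB(0,4R+1)
\]
with volume $|G(v,u)|$. We say that the pair $(v,u)$ \emph{collides} if
$u_0\ne v_0$ and $P_v(\Pi(\hat v)-\Pi(\hat u))\in G(v,u)$. By Lemma~\ref{trans},
this happens on a set of $\ba\in B(0,R)$ of measure at most $C|G(v,u)|$. Therefore,
\[
X_L(\ba)=\sum_{(v,u)\text{ collides}}\frac{\fm(v)\fm(u)}{|G(v,u)|}
\]
has integral at most $C$ over $B(0,R)$. By the Borel--Cantelli lemma, almost every
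$\ba\in B(0,R)$ satisfies $X_L(\ba)\le L^2$ for all large $L$. Fix such an $\ba$.

We claim that if $L$ is large, $\bi\in[v]$, $\bi'\in[u]$, $i_0\ne i_0'$ and
$Z_J(\bi)=Z_J(\bi')$, then
\begin{equation}\label{collision}
(v,u)\text{ collides}\quad\text{and}\quad
|G(v,u)|\le C\exp\Bigl(-\sum_{j\in J}m_j\psi_j^L(\bi')\Bigr).
\end{equation}
Indeed, $\Pi(\bi)-\Pi(\bi')\in V_J(\bi)$, so the choice of $K$ gives
$|P_v(\Pi(\hat v)-\Pi(\bi'))|\le\underline\sigma^L$. Since
$\Pi(\bi')-\Pi(\hat u)\in T_uB(0,4R)$ and
$B(0,\underline\sigma^L)\subset T_uB(0,1)$, the pair collides. Next, $|G(v,u)|$ is
a constant multiple of $\|\wedge^m(P_vT_u)\|$. Let $P'$ be the orthogonal projection
onto $V_J(\bi')^\perp=V_J(\bi)^\perp$. Replacing $P_v$ by $P'$ changes this norm by
$o(\underline\sigma^{dL})$. Furthermore, $\|\wedge^m(P'T_u)\|$ is the Jacobian of
the map $\R^d/V_J(\Xi^L\bi')\to\R^d/V_J(\bi')$ induced by $T_u$. It is comparable to
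the exponential in \eqref{collision}, which is at least $\underline\sigma^{dL}$.
This proves the claim.

Now let $\nu$ be ergodic with $F=F_J(\nu)>0$, and let $\vep>0$. Denote by $\zeta$
the partition into the level sets of $\bi\mapsto(\bi^-,Z_J(\bi))$, and by $\nu_\bi$
the conditional measures of $\nu$ on its atoms. As
$Z_J(\bi)=f_{i_0}Z_J(\Xi\bi)$, the partition $\Xi^{-1}\zeta$ is the refinement of
$\zeta$ by the symbol $i_0$. Hence $-\log\nu_\bi[\bi_L]$ is the $L$-th Birkhoff sum
of the function $\bi\mapsto-\log\nu_\bi[i_0]$, whose integral is $F$. Since $F>0$,
\[
c:=\frac14\int\nu_\bi\{\bi'\mid i_0'\ne i_0\}\,d\nu(\bi)>0 .
\]
By Birkhoff's theorem, \eqref{universal} and Egorov's theorem, there is a set
$\Gamma$ with $\nu(\Gamma)\ge1-c$ such that, for all large $L$ and all
$\bi'\in\Gamma$,
\[
\nu_{\bi'}[\bi'_L]\le e^{-(F-\vep)L},\quad\fm(\bi'_L)\ge e^{-(h(\nu)+\vep)L},\quad
\sum_{j\in J}m_j\psi_j^L(\bi')\ge(\lambda_J(\nu)-\vep)L .
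\]
The set $\Gamma'$ of those $\bi$ for which
$\nu_\bi\{\bi'\in\Gamma\mid i_0'\ne i_0\}\ge c$ has measure at least $2c$. If $[v]$
contains a point $\bi\in\Gamma'$, then at least $ce^{(F-\vep)L}$ words $u$ are of
the form $\bi'_L$ with $\bi'\in\Gamma\cap\zeta(\bi)$ and $i_0'\ne i_0$, and
\eqref{collision} applies to each of them.

By stationarity, \eqref{universal} and the Shannon--McMillan theorem, the total
$\nu$-measure of the cylinders $[v]$ with $\fm(v)<e^{-\vep L}\nu[v]$ tends to zero.
Thus the sum of $\fm(v)$ over the cylinders meeting $\Gamma'$ is at least
$ce^{-\vep L}$ for large $L$. Combining these estimates yields
\[
L^2\ge X_L(\ba)\ge C^{-1}c^2e^{(F-h(\nu)+\lambda_J(\nu)-4\vep)L}.
\]
Letting $L\to\infty$ and then $\vep\to0$ gives $F\le h(\nu)-\lambda_J(\nu)$.
\end{proof}

Our next aim is to express the moment sums in terms of entropy. Fix $\ba$. Let
$\Sigma_n$ be the set of $\bi\in\Sigma$ with $i_k=1$ for $k<0$ and $k\ge2n$. We
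identify it with $I^{2n}$. For $\bi\in\Sigma_n$, let $Q=Q(\bi)$ be the cube of
$\mathcal D_n$ containing $\Pi(\bi)$. The sets $f_w(A)$, $w\in I^{2n}$, have
diameter $O(4^{-n})$. So $S(n,q)$ changes only by a bounded factor if $\mu$ is
replaced by $\sum_{\bi\in\Sigma_n}p_{\bi_{2n}}\delta_{\Pi(\bi)}$. We apply the
identity $\log\sum_ke^{x_k}=\max_\eta\{H(\eta)+\sum_k\eta_kx_k\}$ first inside each
cube and then to the family of cubes. For $q>0$, this gives
\begin{equation}\label{gibbs}
\log S(n,q)=\max_\eta\bigl\{H(\bi)+(q-1)H(\bi\mid Q)+q\,\E\log p_{\bi_{2n}}\bigr\}
+O(1).
\end{equation}
Here $\eta$ runs over the probability measures on $\Sigma_n$, and the entropies and
the expectation refer to $\eta$. The following lemma turns such measures into
invariant ones.

\begin{lemma}\label{limit}
For $n$ in an infinite subset of $\N$, let $\eta_n$ be a probability measure on
$\Sigma_n$. Let $\cT_n(\bi)\subset\{0,\dots,2n-1\}$ be a possibly empty interval
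such that the event $t\in\cT_n(\bi)$ is determined by $\bi_t$. Set
\[
H_n=-\E\sum_{t\in\cT_n}\log\eta_n(i_t\mid\bi_t),\qquad
F_n=-\E\sum_{t\in\cT_n}\log\eta_n(i_t\mid\bi_t,Q),
\]
and suppose that $\nu_n=\frac1n\E\sum_{t\in\cT_n}\delta_{\Xi^t\bi}$ converges weakly
to $\nu$. Then $\nu$ is invariant and $\limsup H_n/n\le h(\nu)$.

Assume further that, for every $\vep>0$, all large $n$ and all $\bi\in\Sigma_n$,
all but $\vep n$ of the times $t\in\cT_n(\bi)$ satisfy
\begin{equation}\label{known}
\dist\bigl(Z_J(\Xi^t\bi),Z_J(\Xi^t\bi')\bigr)<\vep\quad
\text{if }\bi'\in\Sigma_n,\ \bi'_t=\bi_t\text{ and }Q(\bi')=Q(\bi).
\end{equation}
Then $\limsup F_n/n\le F_J(\nu)$.
\end{lemma}

\begin{proof}
Since $\cT_n(\bi)$ is an interval, $\|\Xi_*\nu_n-\nu_n\|\le2/n$, and so $\nu$ is
invariant. Conditional probabilities can be approximated by continuous ones.
Therefore,
\[
F_J(\nu)=\inf_g\int-\log g(i_0\mid\bi^-,Z_J(\bi))\,d\nu(\bi),
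\]
where $g(\,\cdot\mid y,Z)$ runs over the positive probability vectors on $I$
depending continuously on the past $y$ and on the affine subspace $Z$. Fix such a
$g$. For each $t$, choose a representative $\bi^{(t)}\in\Sigma_n$ in every level set
of $\bi\mapsto(\bi_t,Q(\bi))$. The past $(\Xi^t\bi)^-$ and the event $t\in\cT_n$ are
constant on these level sets. Applying Gibbs' inequality on each of them, we get
\[
F_n\le-\E\sum_{t\in\cT_n}\log g\bigl(i_t\mid(\Xi^t\bi)^-,Z_J(\Xi^t\bi^{(t)})\bigr).
\]
As $\log g$ is bounded and uniformly continuous, \eqref{known} allows us to replace
$\bi^{(t)}$ by $\bi$ with an error $o(n)$. Dividing by $n$, passing to the limit and
taking the infimum over $g$ proves the claim for $F_n$. The claim for $H_n$ follows
in the same way, using functions $g$ that depend only on the past.
\end{proof}

These tools suffice for the supercritical range, where the linear parts may be
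arbitrary. Note that \eqref{super} below is equivalent to $s_q>d$.

\begin{theorem}\label{density}
Assume \eqref{half}, and fix $\bp$. For $\mathcal L^{dM}$-almost all $\ba$, the
measure $\mu$ has a density in $L^q(\R^d)$ for every $q\ge2$ such that
\begin{equation}\label{super}
\sum_{i\in I}p_i^q\,|\det T_i|^{1-q}<1 .
\end{equation}
If the sum exceeds $1$, there is no $\ba$ for which $\mu$ has a density in $L^q$.
\end{theorem}

\begin{proof}
A density $\rho\in L^q$ satisfies $\rho=\sum_ip_i|\det T_i|^{-1}\rho\circ f_i^{-1}$.
Hence $\|\rho\|_q^q\ge\sum_ip_i^q|\det T_i|^{1-q}\|\rho\|_q^q$, which gives the last
claim.

Fix $\ba$ satisfying Proposition~\ref{fibre} for the trivial splitting, and write
$F=F_{\{1\}}$ and $\lambda=\lambda_{\{1\}}$. Thus $Z_{\{1\}}=\Pi$ and
$\lambda(\nu)=-\int\log|\det T_{i_0}|\,d\nu$. Let $q>1$ satisfy \eqref{super}. For
ergodic $\nu$, the inequality \eqref{key} gives
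\begin{equation}\label{superineq}
h+(q-1)(F+\lambda)-q\kappa\le\max\{h+(q-1)\lambda-q\kappa,\ q(h-\kappa)\}\le0 .
\end{equation}
By the ergodic decomposition, the left hand side is non-positive for all finite
invariant measures.

Let $k_E$ be the normalised characteristic function of a set $E$. For real $n>0$,
set $B_n=B(0,e^{-n})$ and $W(n)=\|\mu*k_{B_n}\|_q^q$, which is comparable to
$e^{(q-1)dn}S(n,q)$. We first show that
\[
\beta:=\limsup_{n\to\infty}\frac1n\log W(n)=0 .
\]
Clearly, $0\le\beta<\infty$. Choose $c\in(0,1)$ so small that
$\|T_u^{-1}\|\le e^{n/2}$ for all words $u$ of length at most $cn$. Let
$t=\lfloor cn\rfloor$ and $u\in I^t$. The ellipsoid $E=T_u^{-1}B_n$ contains
$B=B_{n-t\log2}$, and so $k_E\le2^dk_{2E}*k_B$. By Young's inequality,
\begin{equation}\label{restart}
\|((f_u)_*\mu)*k_{B_n}\|_q^q=|\det T_u|^{1-q}\|\mu*k_E\|_q^q
\le C|\det T_u|^{1-q}W(n-t\log2).
\end{equation}

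Let $\eta_n$ attain the maximum in \eqref{gibbs}, and write $\bi_{2n}=uv$ with
$u\in I^t$. By the chain rule, the maximum is the sum of
\[
H(u)+(q-1)H(u\mid Q)+q\,\E\log p_u\quad\text{and}\quad
H(v\mid u)+(q-1)H(v\mid u,Q)+q\,\E\log p_v .
\]
For fixed $u$, the argument leading to \eqref{gibbs} bounds the second expression
by $\log\sum_Q\mu(f_u^{-1}Q)^q+O(1)$. Using \eqref{restart}, we obtain
\begin{align*}
\log W(n)\le{}&H(u)+(q-1)\bigl(H(u\mid Q)-\E\log|\det T_u|\bigr)+q\,\E\log p_u\\
&+\log W(n-t\log2)+O(1).
\end{align*}
Apply Lemma~\ref{limit} with $\cT_n=\{0,\dots,t-1\}$, along a subsequence on which
$\frac1n\log W(n)\to\beta$ and $\nu_n$ converges. Here $H_n=H(u)$ and
$F_n=H(u\mid Q)$. Condition \eqref{known} holds, since the two points in question
are within distance $\sqrt d\,e^{-n/2}$. By \eqref{superineq}, we conclude that
$\beta\le(1-c\log2)\beta$. Hence $\beta=0$.

To obtain a density, we interpolate with a Sobolev estimate. Such estimates appear
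in \cite{FF}, and a similar passage from dimension to density in \cite{ShS,Sh}. Let
$\varphi\ge0$ be smooth and compactly supported on $\R^{dM}$. If $w$ is the longest
common initial word of $\bi$ and $\bi'$, then $\Pi(\bi)-\Pi(\bi')=T_w\Lambda\ba$
with $\Lambda$ as in Lemma~\ref{trans}. The decay of $\widehat\varphi$ therefore
gives
\[
\int|\widehat\mu(\xi)|^2\varphi(\ba)\,d\ba\le C\sum_wp_w^2(1+|T_w^*\xi|)^{-d-1},
\]
where the sum is over all finite words. For $0<\delta<1$, it follows that
\[
\iint|\widehat\mu(\xi)|^2|\xi|^\delta\varphi(\ba)\,d\xi\,d\ba
\le C\sum_wp_w^2|\det T_w|^{-1}\|T_w^{-1}\|^\delta .
\]
If \eqref{super} holds for some $q\ge2$, it holds for $q=2$ by Jensen's inequality,
and the last sum is finite for small $\delta$. Let $\Delta_n\mu$ be the smooth
Littlewood--Paley piece of $\mu$ at frequencies comparable to $e^n$. Then
$\|\Delta_n\mu\|_2=O(e^{-\delta n/2})$ for almost all $\ba$. Given $q\ge2$ satisfying
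\eqref{super}, choose $q'>q$ which still satisfies it. By the first part of the
proof, $\|\Delta_n\mu\|_{q'}\le C\|\mu*k_{B_n}\|_{q'}\le e^{o(n)}$. H\"older's
inequality now shows that $\|\Delta_n\mu\|_q$ decays exponentially, and so
$\mu\in L^q$.
\end{proof}

When $s_q<d$, the cylinders have to be followed until all their axes are shorter
than $e^{-n}$. Assume that the tuple is split. For $n\in\N$, define the stopping
times
\[
t_j(\bi)=\min\bigl\{t\mid\psi_j^t(\bi')\ge n\text{ for all }\bi'\in\Sigma
\text{ with }\bi'_t=\bi_t\bigr\}.
\]
Then $t_j\le2n$ and $\psi_j^{t_j}=n+O(1)$. The set $J_t(\bi)=\{j\mid t<t_j(\bi)\}$
is determined by $\bi_t$ and decreases with $t$. Given $\eta_n$ and $J$, let
$\nu_n^J$, $H_n^J$ and $F_n^J$ be the objects of Lemma~\ref{limit} for
$\cT_n(\bi)=\{0\le t<2n\mid J_t(\bi)=J\}$. By the chain rule,
\begin{equation}\label{chain}
H(\bi)=\sum_JH_n^J\quad\text{and}\quad H(\bi\mid Q)=\sum_JF_n^J .
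\end{equation}

\begin{lemma}\label{phases}
Suppose that the tuple is split and that, along a subsequence, $\nu_n^J\to\nu^J$
for all $J$. Along this subsequence,
\[
\limsup\frac{H_n^J}n\le h(\nu^J),\quad\limsup\frac{F_n^J}n\le F_J(\nu^J),\quad
-\frac1n\E\log p_{\bi_{2n}}\to\sum_J\kappa(\nu^J).
\]
Moreover,
\begin{equation}\label{budget}
\sum_{J\ni j}\lambda_j(\nu^J)=1\quad\text{for all }j=1,\dots,\ell .
\end{equation}
\end{lemma}

\begin{proof}
The third claim is immediate, and \eqref{budget} holds because
$\sum_{J\ni j}\lambda_j(\nu_n^J)=\frac1n\E\psi_j^{t_j}$. By Lemma~\ref{limit}, it
remains to verify \eqref{known}. Let $\delta>0$. Discarding at most
$\ell(2\delta n+1)$ times, we may assume that $|t-t_j(\bi)|>\delta n$ for all $j$.
If $J_t(\bi)=J$, then
\[
\psi_j^t(\bi)\le n-\delta n\log2+O(1)\text{ for }j\in J,\qquad
\psi_j^t(\bi)\ge n+\delta n\log2-O(1)\text{ for }j\notin J .
\]
The same bounds hold for every $\bi'$ with $\bi'_t=\bi_t$. By the first bound and
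\eqref{conformal}, any vector $y$ with $|T_{\bi_t}y|\le\sqrt d\,e^{-n}$ has
components of size $o(1)$ in the spaces $E^j(\Xi^t\bi)$, $j\in J$. Thus
$\dist(y,V_J(\Xi^t\bi))=o(1)$, uniformly as $n\to\infty$. By the second bound, this
applies to all unit vectors $y\in V_J(\Xi^t\bi')$. If $Q(\bi')=Q(\bi)$, it also
applies to $y=\Pi(\Xi^t\bi)-\Pi(\Xi^t\bi')$. Hence the two affine subspaces in
\eqref{known} are at distance $o(1)$.
\end{proof}

The last auxiliary result replaces the singular value function by an additive
potential.

\begin{lemma}\label{weights}
Suppose that the tuple is split and $q>1$, and let $s=\min\{s_q,d\}$. There are
$\alpha_j\in[0,m_j]$ with $\sum_j\alpha_j=s$ such that
\[
h(\nu)-q\kappa(\nu)+(q-1)\sum_{j=1}^\ell\alpha_j\lambda_j(\nu)\le0
\]
for all invariant probability measures $\nu$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the compact convex set of vectors $\alpha$ with
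$\alpha_j\in[0,m_j]$ and $\sum_j\alpha_j=s$. By \eqref{conformal},
\[
-\log\Phi^s(T_{\bi_n})=\min_{\alpha\in\mathcal A}\sum_j\alpha_j\psi_j^n(\bi)+o(n).
\]
Let $\nu$ be ergodic, and restrict the sum defining the pressure to the
$\nu$-typical words. The theorems of Birkhoff and Shannon--McMillan give
\[
h(\nu)-q\kappa(\nu)+(q-1)\min_{\alpha\in\mathcal A}\sum_j\alpha_j\lambda_j(\nu)
\le P(s,q)\le0 .
\]
This extends to all invariant $\nu$ by approximating them, together with their
entropies, by ergodic measures. The claim follows from the minimax theorem.
\end{proof}

We can now state our main theorem. For an ordered tuple and $0<q<1$, write
$[j]=\{1,\dots,j\}$ and $[0]=\emptyset$. Define $\gamma_1,\dots,\gamma_\ell$
successively by the equations
\begin{equation}\label{recursion}
\max_\nu\Bigl\{(1-q)\min\{h(\nu),\lambda_{[j]}(\nu)\}+q\bigl(h(\nu)-\kappa(\nu)\bigr)
-\sum_{k=1}^j\gamma_k\lambda_k(\nu)\Bigr\}=0,
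\end{equation}
where $\nu$ runs over the invariant probability measures. Since
$\lambda_j\ge\log2$, the $j$-th equation determines $\gamma_j$ uniquely. These
numbers do not depend on $\ba$.

\begin{theorem}\label{main}
Assume that $(T_i)_{i\in I}$ satisfies \eqref{half} and is split. Then, for
$\mathcal L^{dM}$-almost all $\ba$, the following hold for all positive probability
vectors $\bp$.
\begin{enumerate}
\item[(a)] For every $q>1$, the limit $\tau(q)$ exists and
$\tau(q)=(q-1)\min\{s_q,d\}$.
\item[(b)] If the tuple is ordered, then for every $0<q<1$, the limit $\tau(q)$
exists and $\tau(q)=-(\gamma_1+\dots+\gamma_\ell)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\ba$ as in Proposition~\ref{fibre}. This choice does not involve $\bp$ or $q$.

(a) Let $s$ and $\alpha_j$ be as in Lemma~\ref{weights}. For every $J$ and every
ergodic $\nu$, the inequality \eqref{key} gives
\[
h+(q-1)F_J-q\kappa\le\max\{h-q\kappa,\ q(h-\kappa)-(q-1)\lambda_J\}.
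\]
Both terms in the maximum are at most $-(q-1)\sum_{j\in J}\alpha_j\lambda_j$. For the
first one this follows from Lemma~\ref{weights}, and for the second one from
$h\le\kappa$ and $\alpha_j\le m_j$. By the ergodic decomposition,
\begin{equation}\label{linear}
h(\nu)+(q-1)F_J(\nu)-q\kappa(\nu)\le-(q-1)\sum_{j\in J}\alpha_j\lambda_j(\nu)
\end{equation}
for all finite invariant measures $\nu$.

Let $\eta_n$ attain the maximum in \eqref{gibbs}. Pass to a subsequence which
realises the upper limit of $\frac1n\log S(n,q)$ and on which $\nu_n^J\to\nu^J$ for
all $J$. By \eqref{chain}, Lemma~\ref{phases} and \eqref{linear},
\[
\limsup_{n\to\infty}\frac1n\log S(n,q)
\le-(q-1)\sum_J\sum_{j\in J}\alpha_j\lambda_j(\nu^J)=-(q-1)s,
\]
where the equality is due to \eqref{budget}. Together with Lemma~\ref{easy}, this
proves (a).

(b) We first bound $S(n,q)$ from below. Let $\vep>0$. For $j=1,\dots,\ell$, choose an
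ergodic measure $\rho_j$ at which the expression in \eqref{recursion} exceeds
$-\vep$. Define $c_\ell,\dots,c_1$ successively by
$\sum_{k\ge j}c_k\lambda_j(\rho_k)=1$. These numbers are non-negative because
$\lambda_j\le\lambda_{j+1}$, and their sum is at most $1/\log2<2$. Put
$c_0=2-\sum_{j\ge1}c_j$ and $\rho_0=\bp^\Z$.

Let $\eta_n$ be the law of a concatenation of independent words of lengths
$c_\ell n+O(1),\dots,c_0n+O(1)$, distributed according to $\rho_\ell,\dots,\rho_0$.
Then $H(\bi)/n\to\sum_jc_jh(\rho_j)$. By the ergodic theorem,
$t_j/n\to\sum_{k\ge j}c_k$ in probability. Thus $\nu_n^{[j]}\to c_j\rho_j$, and
$\nu_n^J\to0$ for all other $J$. Now \eqref{gibbs}, \eqref{chain},
Lemma~\ref{phases} and \eqref{key} yield
\begin{align*}
\liminf_{n\to\infty}\frac1n\log S(n,q)
&\ge\sum_{j=0}^\ell c_j\bigl(h-(1-q)F_{[j]}-q\kappa\bigr)(\rho_j)\\
&\ge\sum_{j=0}^\ell c_j\bigl((1-q)\min\{h,\lambda_{[j]}\}+q(h-\kappa)\bigr)(\rho_j).
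\end{align*}
The term with $j=0$ vanishes. The rest of the sum is at least
\[
\sum_{j=1}^\ell c_j\Bigl(\sum_{k\le j}\gamma_k\lambda_k(\rho_j)-\vep\Bigr)
\ge\sum_{k=1}^\ell\gamma_k-2\vep .
\]

For the upper bound, set, for $\theta\in[0,1]$,
\[
U_j(\theta,\cdot)=(1-q)\bigl((1-\theta)h+\theta\lambda_{[j]}\bigr)+q(h-\kappa)
-\sum_{k\le j}\gamma_k\lambda_k .
\]
We claim that there are $1\ge\theta_1\ge\dots\ge\theta_\ell\ge0$ such that
$U_j(\theta_j,\cdot)\le0$ on all invariant measures. By \eqref{recursion} and the
minimax theorem, for every $j$, there is $\theta$ with $U_j(\theta,\cdot)\le0$. We
take $\theta_j=\theta$ unless $j>1$ and $\theta>\theta_{j-1}$. In that case, let
$\nu$ attain the maximum in \eqref{recursion} for $j-1$. Then
$U_{j-1}(\theta,\nu)\ge0$, and
\[
0\ge U_j(\theta,\nu)=U_{j-1}(\theta,\nu)+\bigl((1-q)\theta m_j-\gamma_j\bigr)
\lambda_j(\nu).
\]
Hence $\gamma_j\ge(1-q)\theta_{j-1}m_j$, so that
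$U_j(\theta_{j-1},\cdot)\le U_{j-1}(\theta_{j-1},\cdot)\le0$. We then take
$\theta_j=\theta_{j-1}$, and the claim follows.

Choose $\eta_n$ and a subsequence as in (a). Since the tuple is ordered,
$\psi_j^t\le\psi_{j+1}^t+o(t)$ uniformly, and so $t_{j+1}\le t_j+o(n)$. Therefore,
$\nu^J=0$ unless $J=[j]$ for some $0\le j\le\ell$. Fix $0\le k\le\ell$, and let $t^*$
be the first time at which $J_t\subset[k]$. The stopped word $\bi_{t^*}$ has entropy
$\sum_{J\not\subset[k]}H_n^J$. By \eqref{conformal}, the logarithm of the number of
cubes of $\mathcal D_n$ meeting $f_{\bi_{t^*}}(A)$ is at most
\[
\sum_{j\le k}m_j\max\{0,n-\psi_j^{t^*}(\bi)\}+o(n)
=\sum_{t^*\le t<2n}\,\sum_{j\in J_t}m_j\psi_j(\Xi^t\bi)+o(n).
\]
As $H(Q)\le H(\bi_{t^*})+H(Q\mid\bi_{t^*})$, Lemma~\ref{phases} gives
\[
\limsup\frac{H(Q)}n\le\sum_{j>k}h(\nu^{[j]})+\sum_{1\le j\le k}\lambda_{[j]}(\nu^{[j]}).
\]
Averaging over $k$ with the weights $\theta_k-\theta_{k+1}$, where $\theta_0=1$ and
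$\theta_{\ell+1}=0$, we obtain
\[
\limsup\frac{H(Q)}n\le\sum_{j=1}^\ell
\bigl((1-\theta_j)h+\theta_j\lambda_{[j]}\bigr)(\nu^{[j]}).
\]
The expression maximised in \eqref{gibbs} equals
$(1-q)H(Q)+q\bigl(H(\bi)+\E\log p_{\bi_{2n}}\bigr)$. Using Lemma~\ref{phases},
$h(\nu^\emptyset)\le\kappa(\nu^\emptyset)$ and \eqref{budget}, we conclude that
\[
\limsup_{n\to\infty}\frac1n\log S(n,q)\le\sum_{j=1}^\ell
\Bigl(U_j(\theta_j,\nu^{[j]})+\sum_{k\le j}\gamma_k\lambda_k(\nu^{[j]})\Bigr)
\le\sum_{k=1}^\ell\gamma_k .\qedhere
\]
\end{proof}

Finally, we show that for general linear parts the range $q\le2$ in
\eqref{formula} cannot be enlarged. In the example, most of the mass stays close to
a line for a long time. Wherever the translations place this line, some word
contracts it very strongly. A failure of the expected formula at large $q$, in the
different setting of M\"obius maps of the line, was found by Usuki \cite{U}.

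\begin{theorem}\label{example}
For every $q>2$, there are a positive probability vector and a tuple of
$2\times2$ matrices which satisfies \eqref{half} and preserves no finite union of
lines, such that
\[
\overline\tau(q)<(q-1)\min\{s_q,2\}\quad\text{for all }\ba\in\R^{2M}.
\]
\end{theorem}

\begin{proof}
Since $q>2$, we may choose $b$ with $q/2<b<(2q-1)/3$. Then $1<b<q-1$. Choose
$r<1/2$ so close to $1/2$ that $2^{1-q}r^{-b}<1$, and then $\vep>0$ so small that
\begin{equation}\label{epschoice}
\frac q2\Bigl(1+\frac{\log(1-\vep)}{\log r}\Bigr)<b .
\end{equation}
Let $N\ge3$ be a large integer, $M=N+2$ and $R_\phi$ the rotation by the angle
$\phi$. Set
\[
T_1=T_2=r\,\mathrm{Id},\qquad
T_{2+k}=\begin{pmatrix}N^{-1}&0\\0&N^{-2}\end{pmatrix}R_{\pi k/N}
\quad\text{for }k=1,\dots,N,
\]
with $p_1=p_2=(1-\vep)/2$ and $p_{2+k}=\vep/N$. A finite invariant union of lines
would consist of coordinate axes, as $T_M$ is diagonal, and would be invariant
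under $T_M^{-1}T_3=-R_{\pi/N}$. So there is none.

We first show that $s_q>s:=b/(q-1)$. For a unit vector $v$, let $\phi_k$ be the
argument of $R_{\pi k/N}v$. Then $|T_{2+k}v|\ge\max\{N^{-1}|\cos\phi_k|,N^{-2}\}$.
The angles $\phi_k$ are equally spaced modulo $\pi$, and so
$\sum_k|T_{2+k}v|^{-1}\le CN^2\log N$ for an absolute constant $C$. It follows that
\[
\Theta:=\sup_{|v|=1}\sum_{i\in I}p_i^q\,|T_iv|^{-1}|\det T_i|^{-(b-1)/2}
\le2^{1-q}r^{-b}+CN^{2-q+3(b-1)/2}\log N .
\]
The exponent of $N$ is negative by the choice of $b$. Hence $\Theta<1$ for large
$N$. Since $s<1<b$, every word $w$ and unit vector $v$ satisfy
\[
\Phi^s(T_w)^{1-q}=\|T_w\|^{-b}\le|T_wv|^{-1}|\det T_w|^{-(b-1)/2}.
\]
Summing over the letters of $w$ one at a time, starting from the first, gives
$\sum_{w\in I^n}p_w^q\Phi^s(T_w)^{1-q}\le\Theta^n$. Thus $P(s,q)<0$, and
$b<(q-1)\min\{s_q,2\}$.

It remains to prove that $\overline\tau(q)<b$ for every $\ba$. Let $Y$ be the
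possibly degenerate segment joining the fixed points of $f_1$ and $f_2$, and let $v$
be a unit vector parallel to it. For any unit vector $v'$, one of the associated
angles satisfies $|\cos\phi_k|\le\pi/(2N)$, and then $|T_{2+k}v'|\le2N^{-2}$. Choosing
the letters from the last to the first, we find for every $n$ a word
$w\in\{3,\dots,M\}^n$ with
\[
|T_wv|\le(2N^{-2})^n\quad\text{and}\quad\|T_w\|\le N^{-n}.
\]
Let $m=\lceil n\log N/\log(1/r)\rceil$ and $X=\bigcup_{u\in\{1,2\}^m}f_u(A)$. Since
$f_1$ and $f_2$ map $Y$ into itself, $X$ lies within distance $O(r^m)=O(N^{-n})$ of
$Y$. Hence $f_w(X)$ has diameter $O((2N^{-2})^n)$, while
$\mu(f_w(X))\ge(\vep/N)^n(1-\vep)^m$. At scales comparable to $(2N^{-2})^n$, this set
meets a bounded number of cubes. Keeping only these cubes in the moment sum, we get
\[
\overline\tau(q)\le q\,\frac{\log(N/\vep)+\log N\cdot\log(1-\vep)/\log r}{\log(N^2/2)}.
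\]
As $N\to\infty$, the right hand side tends to the left hand side of
\eqref{epschoice}. So $\overline\tau(q)<b$ for large $N$.
\end{proof}

\begin{remark}\label{final}
By Theorem~\ref{example}, the splitting assumption in Theorem~\ref{main} can be
neither dropped nor replaced by strong irreducibility. This is in contrast with the
dimension formulae of \cite{Fa1,JJWW}, which need nothing of the kind. The threshold
in Theorem~\ref{density} is optimal, apart from the case of equality in
\eqref{super}. The tuples in Theorem~\ref{example} contain homotheties, and we do not
know whether \eqref{formula} holds for all $q>1$ at Lebesgue almost every
non-dominated tuple. Our results do not cover $q<0$, nor the range $0<q<1$ for
tuples that are not ordered.
\end{remark}

\end{document}
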